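\documentclass[11pt,leqno]{article}

\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{listings}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\Large Generating pivot Gray codes for spanning trees\\ of complete graphs by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a short proof of the theorem of Liu, Wong, Lam and Im that the spanning trees of the complete graph $K_n$ can be generated in pivot Gray code order in constant amortized time per tree, using $O(n^2)$ space.
Our listing is built like the $n$-ary reflected Gray code.
Starting from a single string, we repeatedly replace every string by a block of exactly $n$ longer strings and reverse every second block.
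After $n-2$ rounds the strings are the parent arrays of the spanning trees, and consecutive strings differ in one symbol.
The blocks come from the Blob code, a known bijection for labeled trees, so Cayley's formula $n^{n-2}$ can be read off from the construction.
In addition, the listing is cyclic, and the space can be reduced to $O(n)$.
\end{abstract}

\section{Introduction.}\label{sec:intro}

The \emph{complete graph} $K_n$ has the vertex set $[n]=\{1,2,\ldots,n\}$ and an edge between any two vertices.
A \emph{spanning tree} of a graph is a connected acyclic subgraph that contains every vertex.
By Cayley's formula~\cite{Cayley}, $K_n$ has $n^{n-2}$ spanning trees.
For example, $K_4$ has 16 of them and $K_5$ has 125.

A \emph{Gray code} lists a family of objects, each exactly once, so that neighbors in the list differ by a small prescribed change; see~\cite{Mutze} for a survey.
The classical example is the \emph{reflected Gray code} for $n$-ary strings.
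To lengthen the strings by one symbol, we replace each string by the block of its $n$ extensions, and we reverse every second block.
For example, when $n=3$ the list $0,1,2$ becomes
\[
00,\ 01,\ 02,\qquad 12,\ 11,\ 10,\qquad 20,\ 21,\ 22.
\]
In this paper we apply the same rule to spanning trees, with a different choice of blocks.

Two kinds of change have been studied for spanning trees.
In an \emph{edge-exchange} (or \emph{revolving-door}) \emph{Gray code}, each step removes one edge and adds another.
In a \emph{pivot Gray code}, these two edges must also have a common endpoint.
Cummins~\cite{Cummins} proved that every connected graph has an edge-exchange Gray code, and Smith~\cite{Smith} generated one in constant amortized time.
Cameron, Grubb and Sawada~\cite{CGS} found pivot Gray codes for fan graphs, and Behrooznia and M\"utze~\cite{BM} found them for outerplanar triangulations.
The following questions were raised about complete graphs:
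\begin{itemize}
\item Knuth~\cite[Ex.~101 in Sec.~7.2.1.6]{Knuth} asked for a simple revolving-door listing of the spanning trees of $K_n$.
\item Cameron et al.~\cite{CGS} asked for a pivot Gray code for $K_n$. Behrooznia and M\"utze~\cite{BM} asked this too, and also asked for a listing that explains Cayley's formula.
\end{itemize}

Liu, Wong, Lam and Im~\cite{LWLI} constructed the first pivot Gray code for $K_n$, and generated it in constant amortized time per tree using $O(n^2)$ space.
Their algorithm builds a rooted tree level by level.
Each level runs through an auxiliary Gray code for nonzero strings, which must be able to start anywhere.
The steps of that code are translated into four types of pivots, one of which re-roots a subtree, and the time bound uses linked hash tables.

A stricter requirement is that each step change the parent of just one vertex, for a fixed root.
This gives a Gray code for \emph{arborescences}.
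Bonamy, Hoffmann, Legrand-Duchesne and Rote~\cite{BHLR} proved that such codes exist for tournaments.
Liu and Wong~\cite{LW} recently obtained one for complete digraphs, again in constant amortized time and $O(n^2)$ space.
They refine the level-by-level algorithm by controlling where the auxiliary codes end and by maintaining an invariant on forests of paths, an idea that they credit to an existence proof in notes of M\"utze.

In this paper, we give a self-contained proof of the theorem of Liu et al.\ that needs no auxiliary Gray code, no re-rooting and no invariant on the shape of the trees.
It consists of a partition into blocks of size $n$, an ordering of each block, and reflection.
The recursion tree is a complete $n$-ary tree, so the time analysis is a geometric series.
Every step changes a single parent, so we also recover the theorem of Liu and Wong for complete digraphs.

Two of the ingredients are old.
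The partition is one step of Picciotto's \emph{Blob code}~\cite{Picciotto}, which makes explicit a bijection implicit in Orlin's proof of Cayley's formula~\cite{Orlin}.
We prove what we need of it in Lemma~\ref{lem:partition}.
Reversing alternate blocks is the standard device behind the reflected Gray code, the Steinhaus--Johnson--Trotter order of permutations (see~\cite{Knuth,Mutze}), and the reflectable languages of Li and Sawada~\cite{LS}, which are also used in~\cite{LWLI,LW}.
Our contribution is the observation that the blocks of the Blob code can be ordered so that this device applies (Lemma~\ref{lem:block}).
We are not aware of an earlier use of the Blob code for this purpose.

Section~\ref{sec:pivot} contains the construction, the algorithm and the complete proof.
Section~\ref{sec:remarks} adds remarks on linear space, cyclicity and ranking.

\section{A reflected pivot Gray code for spanning trees of complete graphs.}\label{sec:pivot}

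We first encode spanning trees as strings, together with shorter strings in which several vertices are merged into one.
We then build the Gray code by separating the merged vertices one at a time.
Finally, we turn the construction into an algorithm and count the trees.
The case $n=1$ is trivial, so we fix $n\ge2$ throughout.

\subsection{Encoding spanning trees with merged vertices.}

Root each spanning tree of $K_n$ at vertex 1, and represent it by its \emph{parent string} $p_2p_3\cdots p_n$, where $p_v$ is the parent of $v$.
If two parent strings differ only in that $p_v=u$ in one and $p_v=w$ in the other, then the trees differ by exchanging the edges $\{v,u\}$ and $\{v,w\}$.
This is a pivot around $v$.
It therefore suffices to list the parent strings so that consecutive strings differ in exactly one position.

For $2\le k\le n$, call a string $p_2p_3\cdots p_k$ over the alphabet $[n]$ \emph{valid} if the digraph on $[k]$ with the arcs
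\[
v\ \longrightarrow\ \min(p_v,k)\qquad(2\le v\le k)
\]
has no directed cycle, where a loop counts as a cycle.
Equivalently, the arcs lead from every vertex to vertex 1.
Let $V_k$ be the set of valid strings $p_2p_3\cdots p_k$.
Informally, the vertices $k,k+1,\ldots,n$ are merged into one vertex with the single parent $p_k$, but each arc into the merged vertex remembers its original target.

The set $V_2$ contains only the string $1$, and $V_n$ is the set of parent strings of the spanning trees of $K_n$.
For example, when $n=4$ we have $V_3=\{11,12,31,41\}$.
The string $14$ is not in $V_3$, because it has a loop at vertex 3.

\subsection{Construction of the Gray code.}\label{sec:construction}

Let $2\le k<n$ and consider a string $\alpha r\in V_k$, where $\alpha=p_2\cdots p_{k-1}$ (empty if $k=2$) and $r$ is the last symbol.
From any $z\in[n]$, follow the pointers $v\mapsto p_v$ for as long as the current vertex lies in $\{2,\ldots,k-1\}$.
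The walk stops, since $\alpha r$ is valid.
Partition $[n]$ according to where it stops:
\[
R=\{z:\text{it stops at }1\},\quad
B=\{z:\text{it stops at }k\},\quad
A=\{z:\text{it stops at a vertex}>k\}.
\]
These sets depend only on $\alpha$.
Note that $k\in B$ and $k+1\in A$.
Also $r\in R$, as otherwise the arc out of $k$ would close a cycle.

Write the elements of $R\cup B$ as $b_1,\ldots,b_s$ with $b_1=k$ and $b_s=r$.
Write the elements of $A$ as $a_1,\ldots,a_t$ with $a_t=k+1$.
The order of the other elements does not matter, and we take it to be increasing.
The \emph{block} of $\alpha r$ is the following list of $s+t=n$ strings:
\begin{equation}\label{eq:block}
\alpha\,r\,b_1,\ \ \alpha\,r\,b_2,\ \ \ldots,\ \ \alpha\,r\,b_s,\qquad
\alpha\,a_1\,r,\ \ \alpha\,a_2\,r,\ \ \ldots,\ \ \alpha\,a_t\,r.
\end{equation}
We now define the listings $L_2,L_3,\ldots,L_n$.
\begin{itemize}
\item $L_2$ consists of the single string $1$.
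\item $L_{k+1}$ is obtained from $L_k$ by replacing each string by its block and reversing the second, fourth, sixth, \ldots\ blocks.
\end{itemize}

As an example, let $n=4$.
For $k=2$ we have $r=1$ and $A=\{3,4\}$, so $L_3$ is $12,11,41,31$.
The next round is shown in Table~\ref{tab:k4}.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc|c|c}
$\alpha r$ in $L_3$ & $R$ & $B$ & $A$ & direction & strings of $L_4$\\ \hline
12 & $\{1,2\}$ & $\{3\}$   & $\{4\}$   & forward  & 123, 121, 122, 142\\
11 & $\{1,2\}$ & $\{3\}$   & $\{4\}$   & reversed & 141, 111, 112, 113\\
41 & $\{1\}$   & $\{3\}$   & $\{2,4\}$ & forward  & 413, 411, 421, 441\\
31 & $\{1\}$   & $\{2,3\}$ & $\{4\}$   & reversed & 341, 311, 312, 313
\end{tabular}
\caption{The last column, read row by row, is a pivot Gray code for the 16 spanning trees of $K_4$, given by their parent strings $p_2p_3p_4$.}
\label{tab:k4}
\end{table}

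The first lemma shows that no string is missed or repeated, and the second that the blocks can be joined.

\begin{lemma}\label{lem:partition}
For $2\le k<n$, the blocks of the strings in $V_k$ partition $V_{k+1}$.
\end{lemma}

\begin{proof}
Fix any string $\alpha=p_2\cdots p_{k-1}$ over $[n]$.
If its pointers form a cycle inside $\{2,\ldots,k-1\}$, then no string of $V_k$ or $V_{k+1}$ begins with $\alpha$.
Otherwise $R$, $B$ and $A$ are defined as above, and $\alpha r\in V_k$ if and only if $r\in R$.

In the digraph of a string $\alpha xy$, any cycle must pass through $k$ or $k+1$.
When we leave $k$, the next vertex of $\{1,k,k+1\}$ that we meet is $1$, $k$ or $k+1$ according as $x$ lies in $R$, $B$ or $A$.
The same holds when we leave $k+1$, with $y$ in place of $x$.
So there is a cycle exactly when $x\in B$, or $y\in A$, or both $x\in A$ and $y\in B$.
Hence $\alpha xy\in V_{k+1}$ if and only if
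\[
x\in R\ \text{ and }\ y\in R\cup B,\qquad\text{or}\qquad x\in A\ \text{ and }\ y\in R.
\]
These two cases are disjoint.
As $r$ ranges over $R$, the first parts of the blocks~\eqref{eq:block} list each string of the first case once, and the second parts list each string of the second case once.
\end{proof}

\begin{lemma}\label{lem:block}
The block of $\alpha r\in V_k$ starts with $\alpha\,r\,k$ and ends with $\alpha\,(k+1)\,r$, and its consecutive strings differ in exactly one position.
\end{lemma}

\begin{proof}
The two ends are given by $b_1=k$ and $a_t=k+1$.
Within the first part of~\eqref{eq:block} only the last symbol changes, and within the second part only the second-to-last symbol changes.
Since $b_s=r$, the step between the two parts goes from $\alpha\,r\,r$ to $\alpha\,a_1\,r$.
\end{proof}

\begin{theorem}\label{thm:gray}
For $2\le k\le n$, the listing $L_k$ contains each string of $V_k$ exactly once, and consecutive strings differ in exactly one position.
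In particular, $L_n$ is a pivot Gray code for the spanning trees of $K_n$.
\end{theorem}

\begin{proof}
The claim is clear for $k=2$, so assume it for some $k<n$.
By Lemma~\ref{lem:partition}, $L_{k+1}$ lists each string of $V_{k+1}$ once.
By Lemma~\ref{lem:block}, each step inside a block changes one position.

Now let $\alpha r$ and $\alpha'r'$ be consecutive in $L_k$.
Their blocks run in opposite directions, so by Lemma~\ref{lem:block} the step between these blocks is
\[
\alpha\,(k+1)\,r\ \longrightarrow\ \alpha'\,(k+1)\,r'
\qquad\text{or}\qquad
\alpha\,r\,k\ \longrightarrow\ \alpha'\,r'\,k.
\]
In both cases the same symbol has been inserted at the same place into $\alpha r$ and $\alpha'r'$.
These two strings differ in exactly one position, and hence so do the longer ones.
\end{proof}

\subsection{Generating the Gray code in constant amortized time.}

The procedure \textsc{Gen} in Algorithm~\ref{alg:gen} expands the blocks depth first.
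It uses a global array $p_2,\ldots,p_n$ and global direction bits $d_2,\ldots,d_{n-1}$.
We set $p_2=1$, set all direction bits to 0, and call $\textsc{Gen}(2)$.
A Python version is given in Appendix~\ref{sec:code}.

\begin{algorithm}[ht]
\caption{Generating the pivot Gray code $L_n$ for the spanning trees of $K_n$.}
\label{alg:gen}
\begin{algorithmic}[1]
\Procedure{Gen}{$k$}
  \If{$k=n$} print $p_2p_3\cdots p_n$ and \textbf{return} \EndIf
  \State $r\gets p_k$, and compute the set $A$ from $p_2\cdots p_{k-1}$
  \State $Q\gets(r,b_1),\ldots,(r,b_s),(a_1,r),\ldots,(a_t,r)$ \Comment{the block~\eqref{eq:block}}
  \If{$d_k=1$} reverse $Q$ \EndIf
  \State $d_k\gets1-d_k$
  \For{each pair $(x,y)$ of $Q$, in order}
    \State $p_k\gets x$; \ $p_{k+1}\gets y$
    \State \Call{Gen}{$k+1$}
  \EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

As in~\cite{LWLI}, operations on vertex labels have unit cost, and the time spent printing a tree is not counted.

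\begin{theorem}\label{thm:cat}
The algorithm \textsc{Gen} lists the spanning trees of $K_n$ in pivot Gray code order.
It runs in constant amortized time per tree and uses $O(n^2)$ space.
\end{theorem}

\begin{proof}
A call $\textsc{Gen}(k)$ and its subcalls never change $p_2,\ldots,p_{k-1}$, and the call sets both $p_k$ and $p_{k+1}$ before each recursive call.
By induction on $k$, the successive calls $\textsc{Gen}(k)$ therefore find the successive strings of $L_k$ in $p_2\cdots p_k$.
Thus the algorithm prints $L_n$, which is a pivot Gray code by Theorem~\ref{thm:gray}.

Consider a call with $k<n$.
The set $A$ consists of the vertices $k+1,\ldots,n$ and their descendants in the forest given by $p_2,\ldots,p_{k-1}$.
It is found in $O(n)$ time by building the lists of children and running one graph search.
So the call takes $O(n)$ time, apart from its subcalls, and it makes exactly $n$ recursive calls.
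Hence the total time is proportional to the total number of calls, which is
\[
1+n+n^2+\cdots+n^{n-2}\ \le\ 2n^{n-2}.
\]
Each of the $n^{n-2}$ calls with $k=n$ prints a tree, so the time per tree is constant.
Fewer than $n$ calls are active at once, and each uses $O(n)$ space.
\end{proof}

The pivots themselves can be reported within the same bounds.
Inside a block of $L_n$, only $p_{n-1}$ or $p_n$ changes.
The step from one block to the next occurs once every $n$ trees, so there we can afford to compare with a saved copy of the previous string.

\subsection{Counting the trees.}

The construction does not assume Cayley's formula, and it contains the Blob code proof of that formula~\cite{Orlin,Picciotto}.

\begin{theorem}[Cayley]
The complete graph $K_n$ has $n^{n-2}$ spanning trees.
\end{theorem}

\begin{proof}
We have $|V_2|=1$, and $|V_{k+1}|=n|V_k|$ for $2\le k<n$ by Lemma~\ref{lem:partition}.
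\end{proof}

Each factor $n$ is visible in the Gray code.
Label a tree by the $n-2$ positions that it and the shorter strings it comes from occupy in their blocks~\eqref{eq:block}, starting with the shortest string and numbering positions from 0.
Along $L_n$, these labels run through the $n$-ary reflected Gray code of Section~\ref{sec:intro}.

\section{Final remarks.}\label{sec:remarks}

We close with two improvements that are not needed for Theorem~\ref{thm:cat}.

\begin{theorem}
The listing $L_n$ can be generated in constant amortized time per tree using $O(n)$ space.
\end{theorem}

\begin{proof}
In the calls with $k\le n-2$, we store neither $A$ nor $Q$.
We produce the pairs of $Q$ one at a time by scanning $[n]$ twice in the appropriate direction, and we test whether $z\in A$ by following the pointers from $z$.
This is correct because $p_2,\ldots,p_{k-1}$ do not change during the call.
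Such a call uses $O(1)$ space and $O(n^2)$ time.
There are at most $2n^{n-4}$ of these calls, so together they take $O(n^{n-2})$ time.
The calls with $k=n-1$ are unchanged, and at most one of them is active at any moment.
\end{proof}

\begin{theorem}
For $n\ge3$, the pivot Gray code $L_n$ is cyclic, that is, its last and first trees also differ by a pivot.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:block} in each round.
The first string of $L_n$ is $1\,2\cdots(n-1)$, which is the path through $1,2,\ldots,n$ in this order.
The listing $L_{k+1}$ consists of $n^{k-2}$ blocks.

If $n$ is odd, the last block of every round runs forward, so $L_n$ ends with $3\,4\cdots n\,1$.
This is the first tree with the edge $\{1,2\}$ replaced by $\{1,n\}$.
If $n$ is even, $L_3$ ends with $3\,1$ and the last block of every later round is reversed, so $L_n$ ends with $3\,1\,3\,4\cdots(n-1)$.
This is the first tree with $\{1,2\}$ replaced by $\{1,3\}$.
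Both changes are pivots around vertex~1.
\end{proof}

\noindent
Unlike the other steps, this closing pivot changes more than one parent.

The listing is also easy to rank and unrank.
Counting from 0, string $i$ of $L_{k+1}$ lies in the block of string $\lfloor i/n\rfloor$ of $L_k$.
Its position there is $i\bmod n$, counted from the back when $\lfloor i/n\rfloor$ is odd.
Conversely, $\alpha xy$ lies in the block of $\alpha y$ if $x\in A$, and in the block of $\alpha x$ otherwise.
So each task takes $n-2$ rounds, and a round needs $O(n)$ time and a constant number of arithmetic operations on ranks.

Lemma~\ref{lem:partition} relies on the separated vertices being adjacent to all other vertices.
Our argument therefore does not replace the results of~\cite{LWLI,LW} on other graph classes.
It would be interesting to know which other graphs admit blocks with the properties in Lemmas~\ref{lem:partition} and~\ref{lem:block}.

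\appendix
\section{Python code for Algorithm~\ref{alg:gen}.}\label{sec:code}

\begin{lstlisting}[language=Python]
def pivot_gray(n, visit):      # n >= 2; visit(p) reads the tree from p[2..n]
    p = [0] * (n + 1)
    p[2] = 1
    d = [False] * (n + 1)
    V = range(1, n + 1)

    def gen(k):
        if k == n:
            visit(p)
            return
        r = p[k]
        children = [[] for _ in range(n + 1)]
        for v in range(2, k):
            children[p[v]].append(v)
        in_A = [False] * (n + 1)
        stack = list(range(k + 1, n + 1))
        while stack:
            v = stack.pop()
            in_A[v] = True
            stack += children[v]
        b = [k] + [z for z in V if not in_A[z] and z not in (k, r)] + [r]
        a = [z for z in V if in_A[z] and z != k + 1] + [k + 1]
        Q = [(r, z) for z in b] + [(z, r) for z in a]
        if d[k]:
            Q.reverse()
        d[k] = not d[k]
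        for x, y in Q:
            p[k], p[k + 1] = x, y
            gen(k + 1)

    gen(2)
\end{lstlisting}

\end{document}
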